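\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{defi}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\newcommand{\Pe}{\mathcal{P}}
\newcommand{\El}{\mathcal{L}}
\newcommand{\PS}{\Pe_S}
\newcommand{\LS}{\El_S}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}

\title[The metric dimension of finite projective planes]{A short proof for the metric dimension of finite projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $S$ of vertices of a connected graph is a \emph{resolving set} if every vertex is determined by its distances from the elements of $S$. The least size of such a set is the \emph{metric dimension} of the graph.

H\'eger and Tak\'ats proved that the incidence graph of any projective plane of order $q\geq23$ has metric dimension $4q-4$. We give a short, self-contained proof, valid for all $q\geq13$. Up to duality, one double count shows that a smaller resolving set would have all but at most three of its points on two lines. Such a point-set has too many skew and tangent lines.
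\end{abstract}

\maketitle

\section{Introduction}

Background on resolving sets can be found in the survey \cite{BC}. Our terminology is that of \cite{HT}. We write $d(x,y)$ for the distance of two vertices in a connected graph $\Gamma$, and $\Pi=(\Pe,\El)$ for an arbitrary finite projective plane of order $q$. Lines are regarded as sets of points.

\begin{defi}
A non-empty set $S$ of vertices of $\Gamma$ is a \emph{resolving set} if no two vertices $x$ have the same distance list $(d(x,s))_{s\in S}$. The \emph{metric dimension} of $\Gamma$ is the minimum size of a resolving set.
\end{defi}

These notions are applied to $\Pi$ through its incidence graph, which has vertex-set $\Pe\cup\El$ and joins each line to its points. Answering a question of Bailey, H\'eger and Tak\'ats \cite[Theorem 1.2]{HT} showed that the metric dimension of $\Pi$ is $4q-4$ if $q\geq23$. Szil\'ard extended this to $q\geq13$ in a thesis (see \cite[Theorem 1.2]{BHKT}). H\'eger, Szil\'ard and Tak\'ats \cite{HST} then determined the metric dimension for every order, combining theoretical arguments with computer search. In Section \ref{SectRes} we give a short proof of the theorem of \cite{HT} which covers Szil\'ard's range as well.

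\begin{theorem}\label{main}
Every projective plane of order $q\geq13$ has metric dimension $4q-4$.
\end{theorem}

The difficulty lies in the lower bound. The proof in \cite{HT} first bounds the numbers of points and lines in a small resolving set (Proposition 2.5 there). It then shows that every secant is short or long (2.7), finds two long secants by the standard equations (2.8), and estimates how many points they miss (2.9). Finally it locates the lines of the resolving set by a covering lemma and a case analysis (2.10--2.13). This last part also prepares the classification of the resolving sets of size $4q-4$, a separate result that we do not treat.

We keep from \cite{HT} the reformulation of the problem, the construction, and the plan of finding two lines that carry most of the points. Our tool is a single inequality for \emph{arbitrary} subsets of the points of the resolving set (Lemma \ref{key}). For collinear subsets it plays the role of \cite[Proposition 2.7]{HT}. For subsets of size four it shows at once that two lines carry all the points but three. After that, one count of skew and tangent lines, a simpler relative of the count in \cite[Proposition 2.9]{HT}, ends the proof. The preliminary size bounds, the estimate from the standard equations, the covering lemma and the whole analysis of the lines of the resolving set are not needed. This step-by-step comparison is with \cite{HT} only. Szil\'ard's thesis and \cite{HST} are quoted for their results, and individual steps below may have counterparts there.

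\section{Resolving sets in projective planes}\label{SectRes}

\textbf{Notation.} Fix a non-empty set $S\subset\Pe\cup\El$.
\begin{itemize}
\item Put $\PS=S\cap\Pe$ and $\LS=S\cap\El$. Points and lines are called \emph{inner} if they belong to $S$, and \emph{outer} otherwise.
\item A line is \emph{skew} if it has no inner point, and \emph{tangent} if it has exactly one.
\item The \emph{weight} of a line $\ell$ is $w(\ell)=|\ell\cap\PS|-2$.
\end{itemize}

The first two statements are Propositions 2.2 and 2.4 of \cite{HT}; the construction in the second refines one by Martin. We prove them for completeness.

\begin{proposition}\label{criteria}
$S$ is a resolving set precisely when it satisfies the four conditions below.
\begin{itemize}
\item[P1] At most one outer line is skew.
\item[P2] Each inner point lies on at most one outer tangent.
\item[P1'] At most one outer point lies on no inner line.
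\item[P2'] Each inner line has at most one outer point that lies on no other inner line.
\end{itemize}
\end{proposition}

\begin{proof}
An element of $S$ is identified by the zero in its distance list, and parity separates points from lines. An outer line is at distance $2$ from every inner line, at distance $1$ from the inner points on it, and at distance $3$ from the other inner points. So two outer lines have the same list if and only if they have the same inner points. As they meet in just one point, this means that both are skew or both are tangent at the same point. That is what P1 and P2 exclude. The case of two outer points is dual.
\end{proof}

\begin{proposition}\label{construction}
If $q\geq3$, then $\Pi$ has a resolving set of size $4q-4$.
\end{proposition}

\begin{proof}
Take a triangle $PQR$. Let $\PS$ consist of the points of $PQ$ and $PR$ other than the vertices, and let $\LS$ consist of the lines through $P$ or $R$ other than the sides. Then $|S|=4(q-1)$.

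The sides $PQ$ and $PR$ have $q-1\geq2$ inner points each. An outer line that is not a side has an inner point on $PR$, and a second one on $PQ$ unless it passes through $Q$. Hence $QR$ is the only outer skew line, and all outer tangents pass through the outer point $Q$. This gives P1 and P2.

The vertices $P$ and $R$ lie on $q-1\geq2$ inner lines each. An outer point that is not a vertex lies on an inner line through $P$, and on a second one through $R$ unless it belongs to the outer line $QR$. This gives P1' and P2' in the same way.
\end{proof}

\textbf{Standing assumption:} for the lower bound, let $q\geq13$ and suppose that $S$ is a resolving set with $|S|\leq4q-5$. The dual plane has the same order and the same incidence graph, so we may assume that $|\PS|\leq|\LS|$. Thus $|\PS|\leq2q-3$.

\medskip

For a set $T$ of inner points, let
\[
\sigma(T)=\sum_{\ell\,:\,|\ell\cap T|\geq2}\bigl(|\ell\cap T|-1\bigr)\,w(\ell).
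\]

\begin{lemma}\label{key}
If $T$ is a set of $t$ inner points and $4\leq t\leq q-5$, then $\sigma(T)>(t-1)(t-2)$.
\end{lemma}

\begin{proof}
Write $|\PS|=2q+2-c$, so that $c\geq5$. The lines through a given inner point have total weight $(|\PS|+q)-2(q+1)=q-c$. The total weight of all lines is $|\PS|(q+1)-2(q^2+q+1)=|\PS|-2-cq$. Therefore
\[
\sum_{\ell\in\El}\bigl(|\ell\cap T|-1\bigr)\,w(\ell)=t(q-c)+cq+2-|\PS|.
\]
The lines meeting $T$ contribute exactly $\sigma(T)$ to this sum. A line missing $T$ contributes $2$ if it is skew, $1$ if it is tangent, and at most $0$ otherwise. By P1 and P2, the outer lines missing $T$ include at most one skew line and at most $|\PS|-t$ tangents. So the lines missing $T$ contribute at most $2|\LS|+2+|\PS|-t$ altogether. Subtracting, we get
\begin{align*}
\sigma(T)&\geq t(q+1)+c(q-t)-2|S|\\
&\geq t(q+1)+5(q-t)-(8q-10)\\
&=(t-1)(t-2)+(t-3)(q-4-t)-4.
\end{align*}
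The positive integers $t-3$ and $q-4-t$ have sum $q-7$, so their product is at least $q-8>4$.
\end{proof}

\begin{proposition}\label{twolines}
There are two lines $e$ and $f$ such that at most three inner points lie outside $e\cup f$.
\end{proposition}

\begin{proof}
Order the lines by decreasing number of inner points, and let $e$ and $f$ be the first two. Let $g$ be any other line, and put $t=|g\cap\PS|$. These three lines contain at least $3t-3$ inner points, so $t\leq2q/3<q-4$. If $t\geq4$, then $\sigma(g\cap\PS)=(t-1)(t-2)$ contradicts Lemma \ref{key}. Thus every line other than $e$ and $f$ has weight at most $1$.

Consequently, a set $T$ of four inner points outside $e\cup f$ would satisfy
\[
\sigma(T)\leq\sum_{\ell\in\El}\binom{|\ell\cap T|}{2}=\binom42=6,
\]
whereas Lemma \ref{key} gives $\sigma(T)>6$.
\end{proof}

\begin{proposition}\label{many}
At least $4q-3$ lines are skew or tangent.
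\end{proposition}

\begin{proof}
Take $e$ and $f$ from Proposition \ref{twolines}. Let $P$ be their common point, and let $z\leq3$ be the number of inner points outside $e\cup f$. At most $2q-3-z$ of the $2q$ points of $(e\cup f)\setminus\{P\}$ are inner, so we can choose $z+3$ outer ones, say $u$ on $e$ and $v$ on $f$. Together with $P$ they form a set $H$ of $z+4$ points.

Apart from $e$ and $f$, exactly $(q-1)+(u+v)q-uv=(z+4)q-1-uv$ lines meet $H$. Each of them has at most one inner point on $e\cup f$. Each of the $z$ inner points outside $e\cup f$ lies on at most $|H|=z+4$ of them. Since $u+v=z+3$, the number of skew or tangent lines is therefore at least
\[
(z+4)(q-z)-1-\left\lfloor\frac{(z+3)^2}{4}\right\rfloor.
\]
For $z=0,1,2,3$ this equals $4q-3$, $5q-10$, $6q-19$ and $7q-31$, respectively. As $q\geq13$, each of these is at least $4q-3$.
\end{proof}

By P1 and P2, however, at most $1+|\PS|$ outer lines are skew or tangent. Counting the inner lines too, there are at most $1+|S|\leq4q-4$ such lines, contrary to Proposition \ref{many}. Hence every resolving set has at least $4q-4$ elements, and Theorem \ref{main} follows from Proposition \ref{construction}.

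We remark that the theorem does not extend to all orders: the metric dimensions of $\PG(2,2)$ and $\PG(2,4)$ are $5$ and $10$ \cite{HT}. For the other orders below $13$, see \cite{HST}.

\end{document}
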